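\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{qe}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\CT}{C^{\Theta}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}
\title{Monotonicity and optimal bounds for intersection numbers on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the normalized Br\'ezin--Gross--Witten numbers $\CT(\bd)$ and the normalized Witten intersection numbers $C(\bd)$. We prove the monotonicity conjecture of Guo, Norbury, Yang and Zagier: in every genus $g$, the numbers $\CT(\bd)$ increase strictly when the partitions $\bd$ of $g-1$ are ordered first by length and then lexicographically. For Witten's numbers we prove the optimal bounds
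$$C(3g-2)\le C(d_1,\dots,d_n)\le C(\underbrace{2,\dots,2}_{3g-3})$$
for all $g\ge2$, all $n$, and all positive $d_i$ with sum $3g-3+n$.

The proofs use difference equations in the indices $d_i$, derived from the KdV hierarchy. Their inhomogeneous terms are shown to have a fixed sign, as in the work of Li, Liu, Xu and Zhao on the Landau constants.

\medskip
\noindent{\it MSC2020:} 14H10; 37K10; 39A06; 05A20

\medskip
\noindent{\it Keywords:} intersection numbers; BGW numbers; difference equation; monotonicity; optimal bound.

\section{Introduction and statement of results}

In 1990, Witten \cite{Witten} conjectured that the intersection numbers
$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad d_1+\dots+d_n=3g-3+n,$$
are the Taylor coefficients of the logarithm of a KdV tau function. This was proved by Kontsevich \cite{Kontsevich}. A second tau function, that of Br\'ezin, Gross and Witten (BGW), generates in the same way the numbers
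$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta=\int_{\Mbar_{g,n}}\Theta_{g,n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad d_1+\dots+d_n=g-1,$$
where $\Theta_{g,n}$ is Norbury's class; see \cite{Norbury,CGG}. All these numbers are nonnegative.

Write $[\bd]$ and $[\bd]^\Theta$ for the two numbers multiplied by $\prod(2d_i+1)!!$, and let $X=X(\bd)=2g-2+n$. Following \cite{GNYZ,GYZ}, put
\begin{equation}\label{norm}
C(\bd)=\frac{4^g\,[\bd]}{3^X(X-1)!},\qquad \CT(\bd)=\frac{2^{2g-1}[\bd]^\Theta}{(X-1)!}.
\end{equation}
The sum $\sum(2d_i+1)$ equals $3X$ in the first case and $X$ in the second. We set $[\bd]=C(\bd)=0$ if $\bd$ belongs to no stable pair $(g,n)$, and we write $a^k$ for $k$ entries equal to $a$.

The dilaton equations read
\begin{equation}\label{dil}
C(1,\bd)=C(\bd),\qquad \CT(0,\bd)=\CT(\bd).
\end{equation}
The one-point numbers are explicit:
\begin{equation}\label{one}
L_g:=C(3g-2)=\frac{3\,(6g-3)!!}{54^g\,g!\,(2g-2)!},\qquad
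\lambda_g:=\CT(g-1)=\frac{g}{16^g}\binom{2g}{g}^2 .
\end{equation}
We also put $U_g=C(2^{3g-3})$ for $g\ge2$, and $U_1=L_1=1/6$.

Work on the size of these numbers has gone in two directions. One concerns their behavior for large $g$, and the other concerns inequalities that hold in every genus.

\subsection{Asymptotic approximations}

In 2014, Liu and Xu \cite{LX} found the large genus behavior of Witten's numbers when $n$ and all but one of the $d_i$ are fixed. Aggarwal \cite{Aggarwal} proved an asymptotic formula that is uniform for $n=o(\sqrt g)$, which had been conjectured by Delecroix, Goujard, Zograf and Zorich. Other proofs and higher terms, for restricted $n$, are given in \cite{GY,EGGGL}. The restriction on $n$ was removed for the BGW numbers by Guo, Norbury, Yang and Zagier \cite{GNYZ}, and in 2026 for Witten's numbers by Guo, Yang and Zagier \cite{GYZ}.

\begin{prop}[\cite{GNYZ,GYZ}]\label{prop1}
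As $g\to\infty$, one has $\CT(\bd)=1/\pi+O(1/g)$ uniformly in $n$ and $\bd$. The same holds for $C(\bd)$ when all $d_i\ge2$.
\end{prop}

We use this result only to identify the limits of the two sequences $\CT(1^{g-1})$ and $U_g$.

\subsection{Bounds in every genus}

Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} derived a lower bound for Witten's numbers from the Virasoro recursion. That recursion has positive coefficients, so lower bounds can be obtained by dropping terms. Upper bounds are harder, since the quadratic terms must be kept.

For fixed $g$ and $n$, Schmitt \cite{Schmitt} showed that $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$ is smallest when $\bd$ is concentrated in one entry and largest when $\bd$ is balanced. This does not decide the corresponding question for $C(\bd)$, because the factor $\prod(2d_i+1)!!$ varies in the opposite direction.

\subsection{Two questions and numerical evidence}

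By \eqref{dil}, $\CT$ may be regarded as a function on the partitions of $g-1$. Arrange the parts in increasing order. Write $\bd\prec\bd'$ if $\bd$ has fewer parts than $\bd'$, or if the numbers of parts agree and $d_i<d_i'$ at the first place where $\bd$ and $\bd'$ differ. In genus $4$, for instance,
$$\CT(3)\approx0.2991,\qquad \CT(1,2)\approx0.3008,\qquad \CT(1,1,1)\approx0.3022 .$$
On the basis of extensive computations, a positive answer to the following question is conjectured in \cite{GNYZ}.

\begin{qe}\label{q1}
Does $\bd\prec\bd'$ imply $\CT(\bd)<\CT(\bd')$ in every genus? In particular, does the nesting property $\CT(g-1)\le\CT(\bd)\le\CT(1^{g-1})$ hold?
\end{qe}

Witten's numbers of genus $2$ and $3$ are listed in Table \ref{t1}. The entries $(3,5)$ and $(4,4)$ show that lexicographic monotonicity fails for them. The nesting property, however, has an exact counterpart; cf.\ \cite{GYZ}.

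\begin{qe}\label{q2}
Is $L_g\le C(\bd)\le U_g$ for every $\bd$ of genus $g$ with positive entries?
\end{qe}

\begin{table}[h]\centering
\begin{tabular}{|l|c|c||l|c|c|}\hline
$\bd$&$\langle\tau_\bd\rangle$&$C(\bd)$&$\bd$&$\langle\tau_\bd\rangle$&$C(\bd)$\\\hline
$(4)$&$1/1152$&0.2431&$(2,2,5)$&$17/5760$&0.2806\\
$(2,3)$&$29/5760$&0.2611&$(2,3,4)$&$1121/241920$&0.2803\\
$(2^3)$&$7/240$&0.2701&$(3^3)$&$583/96768$&0.2835\\\cline{1-3}
$(7)$&$1/82944$&0.2682&$(2^3,4)$&$53/1152$&0.2840\\
$(2,6)$&$77/414720$&0.2753&$(2^2,3^2)$&$205/3456$&0.2848\\
$(3,5)$&$503/1451520$&0.2767&$(2^4,3)$&$193/288$&0.2873\\
$(4,4)$&$607/1451520$&0.2732&$(2^6)$&$1225/144$&0.2894\\\hline
\end{tabular}
\caption{All $\bd$ with $d_i\ge2$ in genus 2 (the first three) and genus 3. The intersection numbers are from \cite{IZ}.}\label{t1}
\end{table}

Proposition \ref{prop1} cannot settle either question, even for large $g$. The differences in Question \ref{q2} can be of order $g^{-2}$, and those in Question \ref{q1} can be exponentially small.

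A problem of the same kind was solved by Li, Liu, Xu and Zhao \cite{LLXZ} for the Landau constants $G_n$, which are related to \eqref{one} by $\lambda_g=g(G_g-G_{g-1})$. They write a difference equation for the error whose sign is wanted. They then show that its inhomogeneous term has a fixed sign, by pairing terms of opposite signs and bounding the ratio within each pair. A monotonicity argument gives optimal bounds for all $n$. Our argument has a similar structure. In our setting the bound on the ratio is supplied by the theorem itself in lower genus.

\subsection{Statement of results}

Both questions have a positive answer.

\begin{thm}\label{T1}
If $\bd$ and $\bd'$ are partitions of $g-1$ and $\bd\prec\bd'$, then $\CT(\bd)<\CT(\bd')$.
\end{thm}

\begin{thm}\label{T2}
Let $g\ge2$, and let $\bd$ have genus $g$ and positive entries. Then
\begin{equation}\label{nest}
C(3g-2)\le C(\bd)\le C(2^{3g-3}).
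\end{equation}
Equality holds on the left only if $\bd$ becomes $(3g-2)$ after its ones are deleted, and on the right only if it becomes $(2^{3g-3})$.
\end{thm}

The bounds in \eqref{nest} are attained in every genus. We claim no novelty for the lower halves of the two nesting properties, since lower estimates of this type appear in \cite{DGZZ,GNYZ,GYZ}; proofs are included for completeness. To our knowledge, the upper halves and the monotonicity have not been proved before.

Combining the two theorems with Lemma \ref{Lext} below, we obtain the sign of the error in Proposition \ref{prop1} and an explicit bound for it.

\begin{thm}\label{T3}
For every $g\ge1$ and every $\bd$ of genus $g$,
$$0<1-\pi\CT(\bd)<\frac1{4g},\qquad 0<1-\pi C(\bd)<\frac1{2g},$$
where in the second case the entries of $\bd$ are positive.
\end{thm}

\section{Proof of Theorem \ref{T1}}

We first derive the difference equations and examine the extremal sequences, for both families of numbers. One estimate, Lemma \ref{Lmodel}, is postponed to Section \ref{S3}.

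\subsection{The difference equations}

We recall the standard form of the KdV hierarchy; see \cite{BDY,DYZ}. In the ring $\mathbb Q[u,u',u'',\dots]$ there are polynomials $r_a$ without constant term such that
\begin{equation}\label{lenard}
r_0=u,\qquad r_{a+1}'=\mathcal Lr_a:=\tfrac14r_a'''+2ur_a'+u'r_a .
\end{equation}
Let $D_a$ be the derivation that commutes with the prime and satisfies $D_au=r_a'$. There are polynomials $\Omega_{a,b}$ without constant term such that $D_ar_b=D_br_a=\Omega_{a,b}'$, and $\Omega_{0,a}=r_a$.

Let $F(t_0,t_1,\dots)$ be the exponential generating function of either family of intersection numbers, summed over all genera. The statement that $e^F$ is a tau function means the following. Under the substitution $u=\partial_{t_0}^2F$, the prime becomes $\partial_{t_0}$, $D_a$ becomes $(2a+1)!!\,\partial_{t_a}$, and $\Omega_{a,b}$ becomes $D_aD_bF$.

\begin{lem}\label{Lkdv}
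Put $W_{a,b}=r_ar_b'-r_a'r_b$. For both choices of $F$ and all $a,b\ge0$,
\begin{align}
(\Omega_{a+1,b}-\Omega_{a,b+1})'&=W_{a,b},\label{K1}\\
D_1(\Omega_{a+1,b}-\Omega_{a,b+1})&=r_ar_{b+1}'-r_{a+1}'r_b+uW_{a,b}-\tfrac12(r_a'r_b''-r_a''r_b').\label{K2}
\end{align}
\end{lem}

These are coefficient forms of classical identities for the resolvent; cf.\ \cite{BDY,DYZ}.

\begin{proof}
A polynomial without constant term is determined by its derivative. Put $E_{a,b}=\Omega_{a,b}'$. Applying $D_a$ to $r_{b+1}'=\mathcal Lr_b$ gives
$$E_{a,b+1}'=\mathcal LE_{a,b}+2r_a'r_b'+r_a''r_b .$$
Interchange $a$ and $b$ and subtract. The result is $(E_{a+1,b}-E_{a,b+1})'=W_{a,b}'$, which proves \eqref{K1}.

Next, $r_1=\frac32u^2+\frac14u''$, so $\Omega_{1,b}'=D_br_1=3ur_b'+\frac14r_b'''$. By \eqref{lenard}, this means $\Omega_{1,b}=3r_{b+1}-3ur_b-\frac12r_b''$. Hence
$$D_1\Omega_{a,b}=D_a\Omega_{1,b}=3E_{a,b+1}-3r_a'r_b-3uE_{a,b}-\tfrac12E_{a,b}''.$$
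Put $V=r_ar_{b+1}'-r_{a+1}'r_b$ and $W=W_{a,b}$. By \eqref{K1}, the left side of \eqref{K2} equals $3V-3uW-\frac12W''$. By \eqref{lenard}, $W''=4V-8uW+r_a'r_b''-r_a''r_b'$. Substitution gives \eqref{K2}.
\end{proof}

For a tuple $\be=(e_1,\dots,e_N)$, the notation $I\sqcup J=\be$ refers to the $2^N$ ways of distributing its positions between two subtuples.

Take $F$ to be the BGW function.  Apply $D_{e_1}\cdots D_{e_N}$ to \eqref{K1} and set all $t_k=0$. Using \eqref{norm} and \eqref{dil}, we obtain the difference equation
\begin{equation}\label{diff}
\CT(a+1,b,\be)-\CT(a,b+1,\be)=2\sum_{I\sqcup J=\be}\phi(2a+2+X_I)\,\CT(a,I)\,\CT(b,J).
\end{equation}
Here $X_I=\sum_{e\in I}(2e+1)$, $X=X(a+1,b,\be)$, and
\begin{equation}\label{phi}
\phi(m)=\frac{(X-2m)(m-1)!\,(X-m-1)!}{X!}=\int_0^1(1-2t)\,t^{m-1}(1-t)^{X-m-1}dt .
\end{equation}
Note that $\phi(X-m)=-\phi(m)$. The genera of the two factors in \eqref{diff} are positive and add up to the genus on the left.

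\subsection{The extremal sequences}

For $g=1$ we read $\CT(1^{g-1})$ as $\CT(0)=1/4$.

\begin{lem}\label{Lext}
For all $g\ge1$,
$$\pi\lambda_g>1-\frac1{4g},\qquad \pi\CT(1^{g-1})<1,\qquad \pi L_g>1-\frac1{2g},\qquad \pi U_g<1.$$
\end{lem}

\begin{proof}
By \eqref{one}, the sequences $\lambda_g/(1-\frac1{4g})$ and $L_g/(1-\frac1{2g})$ tend to $1/\pi$. The ratios of their terms at $g+1$ and $g$ are
$$1-\frac1{4g^2(4g+3)}\qquad\text{and}\qquad 1-\frac1{36g^2},$$
so both sequences decrease. This proves the two lower bounds.

For the upper bounds it suffices, by Proposition \ref{prop1}, to show that $\CT(1^{g-1})$ and $U_g$ increase. Applying $D_1^k$ to $D_1u=\frac14u'''+3uu'$ gives $[0^2,1^{k+1}]^\Theta>\frac14[0^5,1^k]^\Theta$. This says that $\CT(1^{k+1})>\CT(1^k)$.

For $U_g$, put $y_1=1/24$, and $y_g=\frac{(5g-3)(5g-5)}{2^g(3g-3)!}\langle\tau_2^{3g-3}\rangle$ for $g\ge2$. These numbers satisfy the Painlev\'e I recursion
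$$y_{g+1}=\frac{25g^2-1}{24}\,y_g+\frac12\sum_{k=1}^gy_ky_{g+1-k};$$
see \cite{IZ} or \cite[Remark 6.2]{MZ}. Hence $y_{g+1}\ge\frac{25}{24}g^2y_g$ for $g\ge2$, and therefore
$$\frac{U_{g+1}}{U_g}\ge\frac{25g^2}{25g^2-4}\cdot\frac{25(3g-1)(3g-2)}{9(5g-1)(5g-4)}>1 .$$
Finally, $U_1<U_2$ by Table \ref{t1}.
\end{proof}

\subsection{The sign of the inhomogeneous term}

By a \emph{move} we mean the replacement of two entries $(a,b+1)$, where $b>a\ge0$, by $(a+1,b)$. We compare $\CT$ with the elementary function
$$M(\bd)=\int_0^1\prod_iP_{2d_i+1}(t)\,dt,\qquad P_k(t)=t^k+(1-t)^k .$$
Like $\CT$, it is unchanged by inserting zeros. Since
\begin{equation}\label{PP}
P_kP_{l+2}-P_{k+2}P_l=(1-2t)\left\{t^k(1-t)^l-t^l(1-t)^k\right\},
\end{equation}
every move strictly decreases $M$. Moreover, by \eqref{phi},
\begin{equation}\label{Mdiff}
M(a,b+1,\be)-M(a+1,b,\be)=2\sum_{I\sqcup J=\be}\phi(2a+2+X_I).
\end{equation}

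\begin{lem}\label{Lsign}
If $\bd'$ is obtained from $\bd$ by a sequence of moves, then
\begin{equation}\label{two}
\tfrac59\{M(\bd)-M(\bd')\}\le\pi^2\{\CT(\bd')-\CT(\bd)\}\le\tfrac{10}9\{M(\bd)-M(\bd')\}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on the genus $g$. There are no moves when $g=1$. It suffices to treat one move, and we may assume that $\be$ contains no zeros.

After padding with zeros, any tuple of genus $h$ can be reached by moves from $(h-1,0,\dots,0)$, and can be carried by moves to $(1^{h-1},0,\dots,0)$. So for $h<g$, the induction hypothesis and Lemma \ref{Lext} give
$$\frac{3h}{3h+1}\le1-\frac1{4h}<\pi\CT<1\qquad\text{in genus }h .$$
If $(c,I)$ has genus $h$ and $I$ contains no zeros, then $2c+2+X_I\le3h-1$. Consequently each factor in \eqref{diff} satisfies
\begin{equation}\label{fac}
\frac{m+1}{m+2}<\pi\CT(c,I)<1,\qquad m=2c+2+X_I .
\end{equation}
Since $b\ge1$, each product $\pi^2\CT(a,I)\CT(b,J)$ lies in $[\frac58,1]$. This settles the case of empty $\be$.

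Otherwise, pair the term $(I,J)$ with the term $(J,I)$, labelled so that $X_I\le X_J$. Put
$$p=2a+2+X_I,\quad s=2(b-a),\quad x=\pi^2\CT(a,I)\CT(b,J),\quad y=\pi^2\CT(a,J)\CT(b,I).$$
Then $\phi(p)>0$. The pair contributes $\phi(p)-\phi(p+s)$ to the sum in \eqref{Mdiff}, and $x\phi(p)-y\phi(p+s)$ to $\pi^2$ times the sum in \eqref{diff}. We show that the ratio of the second contribution to the first lies in $[\frac59,\frac{10}9]$. If $\phi(p+s)\le0$, this ratio is a convex combination of $x$ and $y$, and we are done.

Suppose that $\phi(p+s)>0$. Then $\eta=X-2p>2s$, so $\eta\ge5$. We have
$$\frac{\phi(m+2)}{\phi(m)}=\frac{X-2m-4}{X-2m}\cdot\frac{m(m+1)}{(X-m-1)(X-m-2)},$$
and this is less than $1$ as long as $\phi(m+2)>0$. Therefore $q=\phi(p+s)/\phi(p)$ satisfies
$$\frac1q\ge\frac{\phi(p)}{\phi(p+2)}\ge\frac{\eta}{\eta-4}\left(1+\frac{\eta-2}{p+1}\right)^2\ge1+\frac{2\eta(\eta-2)}{(\eta-4)(p+1)}\ge1+\frac{18}{p+1}.$$
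The last step uses $\eta^2-11\eta+36>0$.

All four factors of $x$ and $y$ have $m\ge p$ in \eqref{fac}, so $|x-y|\le2/(p+2)$. Since $p\ge2$ and $X-p\ge7$, we also have $\frac34\cdot\frac89\le x\le1$. The ratio in question is
$$\frac{x-qy}{1-q}=x+\frac q{1-q}(x-y),$$
and the last term is less than $\frac19$ in absolute value. The ratio thus lies in $[\frac59,\frac{10}9]$. Summing over the pairs proves \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Pad $\bd$ and $\bd'$ with zeros to a common length, and arrange both in increasing order. Then $\bd\prec\bd'$ is the lexicographic order. So the two tuples begin with a common part $\mathbf f$, after which $\bd$ has an entry $a$ and $k\ge1$ further entries, while $\bd'$ has $k+1$ entries, each at least $a+1$.

By Lemma \ref{Lsign}, moves increase $\CT$. We may therefore make the last $k+1$ entries of $\bd'$ as unequal as possible, and the last $k$ entries of $\bd$ as equal as possible. This reduces the theorem to the case
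\begin{equation}\label{red}
\bd'=(\mathbf f,(a+1)^k,c),\qquad \bd=(\mathbf f,a,\,a+1+j_1,\dots,a+1+j_k),
\end{equation}
where $c>a$, $0\le j_1\le\dots\le j_k\le j_1+1$ and $j_1+\dots+j_k=c-a$.

Put $\bd^*=(\mathbf f,a,(a+1)^{k-1},c+1)$. One move leads from $\bd^*$ to $\bd'$. A sequence of moves leads from $\bd^*$ to $\bd$: for each $i<k$, raise the $i$-th of the entries $a+1$ by $j_i$ units, at the expense of the last entry.

\begin{lem}\label{Lmodel}
In this situation, $M(\bd^*)-M(\bd)\le\frac49\{M(\bd^*)-M(\bd')\}$.
\end{lem}

Let $\delta=M(\bd^*)-M(\bd')>0$. Lemmas \ref{Lsign} and \ref{Lmodel} give
$$\pi^2\{\CT(\bd)-\CT(\bd^*)\}\le\tfrac{40}{81}\delta<\tfrac59\delta\le\pi^2\{\CT(\bd')-\CT(\bd^*)\}.$$
This proves Theorem \ref{T1}.

\section{Proof of Lemma \ref{Lmodel}}\label{S3}

We bound the effect of each move from $\bd^*$ towards $\bd$ by a moment of a single weight, and then compare that weight with a beta density.

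Let $K$ be the number of indices $i<k$ with $j_i\ge1$. If $K=0$, then $\bd=\bd^*$ and there is nothing to prove. Assume $K\ge1$, and put
$$j^*=j_{k-1},\qquad m=2a+2,\qquad H=2(c-a).$$
Every nonzero $j_i$ is at least $\max(1,j^*-1)\ge j^*/2$, and $j_k\ge j^*$. Hence
\begin{equation}\label{H}
H=2\sum_ij_i\ge(K+3)j^*\ge(2\sqrt K+1)j^* .
\end{equation}

\subsection{Reduction to moments}

By symmetry, $M$ is twice an integral over $0<t<\frac12$. On this interval put $\rho=t/(1-t)\in(0,1)$. By \eqref{PP}, a move $(\alpha,\beta+1)\to(\alpha+1,\beta)$ with remaining entries $\be$ lowers the integrand by
$$(1-t)^X\rho^{2\alpha+1}(1-\rho^2)(1-\rho^{2(\beta-\alpha)})\prod_{e\in\be}(1+\rho^{2e+1}).$$
For the move from $\bd^*$ to $\bd'$, this expression equals
\begin{equation}\label{omega}
\omega(t)=t^{m-1}(1-t)^{m+H+1}(1-\rho^2)(1-\rho^H)\,P_{m+1}^{k-1}\prod_{f\in\mathbf f}P_{2f+1}.
\end{equation}

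A move on the way from $\bd^*$ to $\bd$ has $\alpha=a+j$ with $1\le j\le j^*$, and $\beta\le c$. Its remaining entries are $\mathbf f$, $a$, and $k-2$ entries that are at least $a+1$. So it lowers the integrand by at most
$$\rho^{2j}\,\frac{1+\rho^{2a+1}}{1+\rho^{2a+3}}\,\omega\le\rho^{2j}\,\frac{1+\rho}{1+\rho^3}\,\omega\le\frac43\rho^{2j}\omega .$$
Each value of $j$ occurs at most $K$ times. We shall prove that
\begin{equation}\label{mom}
\int_0^{1/2}\rho^{2j}\omega\,dt\le(4K)^{-j}\int_0^{1/2}\omega\,dt,\qquad 1\le j\le j^* .
\end{equation}
The lemma follows from this, because $\frac43K\sum_{j\ge1}(4K)^{-j}=\frac{4K}{3(4K-1)}\le\frac49$.

\subsection{The moments}

Put $\ell=(2\sqrt K-1)m$. We claim that $(1-\rho^2)P_{m+1}^K(1-t)^{-\ell}$ is nonincreasing. Its logarithmic derivative with respect to $\rho$, multiplied by $-(1+\rho)$, is
$$\frac{2\rho}{1-\rho}+K(m+1)z-\ell,\qquad z=\frac{1-\rho^m}{1+\rho^{m+1}} .$$
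Since $1-\rho^m\ge m\rho^{m-1}(1-\rho)$, we have
$$\frac1z-1=\frac{\rho^m(1+\rho)}{1-\rho^m}\le\frac{2\rho}{m(1-\rho)} .$$
The expression above is therefore at least $m(z^{-1}-1+Kz)-\ell\ge0$, which proves the claim.

The function $1-\rho^H$ and all the $P_l$ are also nonincreasing on $(0,\frac12)$. Extend $\omega$ by zero to $(0,1)$. By \eqref{omega}, it is the product of a nonincreasing function and
$$t^{m-1}(1-t)^R,\qquad R=2\sqrt K\,m+H+1 .$$
Since $\rho^{2j}$ increases with $t$, Chebyshev's integral inequality gives
$$\frac{\int\rho^{2j}\omega\,dt}{\int\omega\,dt}\le\frac{\mathrm B(m+2j,R+1-2j)}{\mathrm B(m,R+1)}=\prod_{i=0}^{2j-1}\frac{m+i}{R-i},$$
where $\mathrm B$ is the beta function.

Put $\gamma=j-\frac12$. By \eqref{H}, $(m+\gamma)/(R-\gamma)\le1/(2\sqrt K)$. The two factors with $i=\gamma\pm\xi$ have product
$$\frac{(m+\gamma)^2-\xi^2}{(R-\gamma)^2-\xi^2}\le\left(\frac{m+\gamma}{R-\gamma}\right)^2\le\frac1{4K}.$$
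This proves \eqref{mom}, and with it Lemma \ref{Lmodel}.

\section{Proof of Theorem \ref{T2}}

We use induction on the genus. In genus $1$, a tuple with positive entries consists of ones, and $C=1/6$. Genus $2$ and genus $3$ are covered by Table \ref{t1} and \eqref{dil}. From now on $g\ge4$, and \eqref{nest} is assumed in all lower positive genera.

\subsection{Insertion of zeros}

Put $\kappa=4/11$.

\begin{lem}\label{Lzero}
Let $\bd$ have genus $h$, with $1\le h<g$, and exactly $z\le3$ zeros. Then $L_h\le C(\bd)\le\kappa$, and $C(\bd)\le35/108$ if $h=1$. If $z$ is $1$ or $2$, then
\begin{equation}\label{gain}
C(\bd)\ge L_h\left(1+\frac{z+1}{3(X(\bd)-1)}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $z\ge1$. Delete all ones, which preserves $C$ and does not increase $X$. Some entry is at least $2$, so $X\ge2h-1+z$. The string equation reads
$$C(\bd)=\sum_{d_j\ge2}\frac{2d_j+1}{3(X-1)}\,C(\bd^{(j)}),$$
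where $\bd^{(j)}$ is obtained by deleting one zero and lowering $d_j$ by one. Each $\bd^{(j)}$ has $z-1$ zeros, and the coefficients add up to $1+\frac{3-z}{3(X-1)}$. Induction on $z$ gives the lower bounds, and also
$$C(\bd)\le U_h\,\frac{(6h-1)(6h+1)}{(6h-3)\,6h}.$$
The right side equals $35/108$ for $h=1$. It is less than $0.358$ for $h=2,3$, by Table \ref{t1}. For $h\ge4$ it is less than $575/(504\pi)<\kappa$, by Lemma \ref{Lext}.
\end{proof}

\subsection{The lower bound}

Let $\bd=(d_1,\be)$ have $n\ge2$ entries, all at least $2$, with $d_1$ the smallest. In our normalization the Virasoro recursion \cite{DVV} is
\begin{align*}
3(X-1)C(\bd)={}&\sum_j(2e_j+1)\,C(d_1+e_j-1,\be\setminus e_j)+2\sum_{a+b=d_1-2}C(a,b,\be)\\
&+\frac12\sum_{a+b=d_1-2}\ \sum_{I\sqcup J=\be}\frac{(X(a,I)-1)!\,(X(b,J)-1)!}{(X-2)!}\,C(a,I)C(b,J).
\end{align*}
The coefficients in the first line add up to $3(X-1)$. By induction on $n$, the values of $C$ in the first sum are at least $L_g$. The values in the second sum have genus $g-1$, and Lemma \ref{Lzero} applies to them, with \eqref{gain} when $ab=0$.

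If $d_1\ge3$, we also keep the two quadratic terms that contain the factor $C(1)=1/6$. Together they contribute at least $L_{g-1}/(6(X-2))$. Hence
$$3(X-1)\{C(\bd)-L_g\}\ge\frac{\theta L_{g-1}}{X-2}-2(d_1-1)(L_g-L_{g-1}),$$
where $\theta=2$ if $d_1=2$, and $\theta=\frac83+\frac16=\frac{17}6$ if $d_1\ge3$. By \eqref{one},
\begin{equation}\label{Lratio}
\frac{L_g}{L_{g-1}}-1=\frac{34g-35}{36g(g-1)(2g-3)} .
\end{equation}
So $C(\bd)>L_g$ provided that
$$\frac{(d_1-1)(X-2)(34g-35)}{18g(g-1)(2g-3)}<\theta .$$

We have $(d_1-1)(X-2)\le3(g-1)(2g-4+n)/n\le3(g-1)^2$. The left side is thus at most $\frac{(g-1)(34g-35)}{6g(2g-3)}$, which is less than $\frac{17}6$. If $d_1=2$, we use $X-2\le5g-7$ instead, and the left side is less than $\frac{17(5g-7)}{9g(2g-3)}<2$. This proves the lower bound and its equality statement.

\subsection{The inhomogeneous term}

Let $\bd=(b+1,\be)$ have all entries at least $2$, with largest entry $b+1\ge3$. We shall prove that
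\begin{equation}\label{goal}
\Delta:=C(2,b,\be)-C(1,b+1,\be)>0 .
\end{equation}
By \eqref{dil}, this says $C(\bd)<C(2,b,\be)$. The new tuple again has all entries at least $2$, and it has one more entry. Repeating the step leads to $(2^{3g-3})$, so \eqref{goal} completes the proof of the theorem.

Let $N$ be the length of $\be$, and let $n_2$ and $n_3$ count its entries equal to $2$ and $3$. Put
$$X=2g+N,\qquad Y=X-2,\qquad \sigma(I)=\sum_{e\in I}(e-1).$$
Then $N\le\sigma(\be)=3g-3-b\le3g-5$.

Write $A(\cdot)=(X(\cdot)-1)!\,C(\cdot)$. Apply $D_{e_1}\cdots D_{e_N}$ to \eqref{K2} with $a=1$, and set all $t_k=0$. In each product on the right, the values of $X(\cdot)$ add up to $X+1$. The genera add up to $g$, except in the terms $r_1'r_b''$ and $r_1''r_b'$, where they add up to $g-1$. Dropping the nonnegative contribution of $ur_1r_b'$, we obtain
\begin{equation}\label{main}
\begin{aligned}
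X!\,\Delta\ge\sum_{I\sqcup J=\be}\big\{&2A(0^3,1,I)A(0^2,b,J)+A(0,1,I)A(0^2,b+1,J)\\
&-Q(I)A(0,b,J)-2A(0^2,1,I)A(0^3,b,J)\big\},
\end{aligned}
\end{equation}
where
$$Q(I)=A(0^2,2,I)+\sum_{I_1\sqcup I_2=I}A(0^2,I_1)A(0^2,1,I_2).$$

We divide \eqref{main} by $(X-2)!$. A product whose first factor has $X(\cdot)=m$ then carries the weight
$$w(m)=\frac{(m-1)!\,(X-m)!}{(X-2)!}=w(X+1-m).$$
In particular $w(2)=1$, $w(3)=\frac2Y$, $w(4)=\frac6{Y(Y-1)}$ and $w(5)=\frac{24}{Y(Y-1)(Y-2)}$.

\medskip\noindent{\bf The positive terms.}
Let $L$ be any number with $0.268\le L\le L_{g-1}$. We use the values $C(0^3)=\frac13$, $C(0,2)=\frac5{18}$ and $C(0^2,3)=\frac{35}{108}$, together with Lemma \ref{Lzero}. We keep only the following terms.
\begin{itemize}
\item[(P1)] The first product with $I$ empty. It gives $\frac23C(0^2,b,\be)$, and $C(0^2,b,\be)\ge L(1+1/Y)$.
\item[(P2)] The second product with $I=(2)$. These terms give at least $5Ln_2/(9Y)>0.148\,n_2/Y$ when $n_2\ge1$.
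\item[(P3)] If $b=2$, the second product with $J$ empty. It gives at least $35L/(54Y)$.
\end{itemize}

\noindent{\bf The negative terms.}
By the dimension constraint, the third product vanishes unless $\sigma(I)=3h-2$ with $1\le h\le g-1$. The value $h=g-1$ occurs only if $b=2$ and $J$ is empty. The fourth product vanishes unless $\sigma(I)=3h-1$ with $1\le h\le g-2$.

In both cases the weight is $w(m)$ with $m=2h+1+|I|$, where $|I|$ is the length of $I$. All factors have genus between $1$ and $g-1$, so Lemma \ref{Lzero} applies to them. If $N=0$, there are no negative terms and \eqref{goal} holds. Assume $N\ge1$.

The sum in $Q(I)$ vanishes for $h=1$. For $h\ge2$, the identity $\sum_i\binom li\mathrm B(\alpha+i,\beta+l-i)=\mathrm B(\alpha,\beta)$ bounds it by
\begin{equation}\label{cubic}
\kappa^2(m-1)!\sum_{k=1}^{h-1}\mathrm B(2k,2h+1-2k)\le\kappa^2(m-1)!\,\frac{h-1}{2h(2h-1)}\le\frac{\kappa^2}{12}(m-1)! .
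\end{equation}
We now treat three ranges of $h$.

\medskip\noindent{\it The case $h=1$.}
Here $I$ is $(2)$, $(3)$ or $(2,2)$, and the product of the two values of $C$ is at most $\frac{35}{108}\kappa=\frac{35}{297}$.

We have $n_2-1\le Y-7$ and $(Y-1)(Y-2)\ge21(Y-7)$. So the terms with $I=(2,2)$ have total size at most
$$\tfrac{35}{297}\,n_2(n_2-1)\,w(5)\le0.135\,n_2/Y,$$
and they are absorbed by (P2).

Next, $n_2+2n_3\le\min(2N,3g-5)$, which gives $Y-1=2g-3+N\ge\frac76(n_2+2n_3)$. The terms with $I=(2)$ and $I=(3)$ therefore have total size at most
$$\tfrac{35}{297}\,(n_2+2n_3)\,w(4)\le\frac{20}{33Y}.$$

\noindent{\it The case $h=g-1$.}
This occurs only for $b=2$. By \eqref{cubic}, the term has size at most
$$\tfrac5{18}\left\{C(0^2,2,\be)+\kappa^2/12\right\}\le\tfrac5{18}\,C(0^2,2,\be)+0.0031 .$$
Its first part involves the same number as (P1), and leaves $\frac7{18}C(0^2,2,\be)$ there.

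\medskip\noindent{\it The case $2\le h\le g-2$.}
Every entry of $\be$ contributes at least $1$ to $\sigma$. So the subsets $I$ with a given value of $\sigma(I)$ form an antichain, and the LYM inequality gives $\sum_I\binom N{|I|}^{-1}\le1$ for them. By \eqref{cubic}, these terms have total size at most $\kappa^2(3+\kappa/12)S\le0.401S$, where
$$S=\sum_{h=2}^{g-2}\ \max_{0\le i\le N}\binom Niw(2h+1+i).$$

Collecting the estimates, we arrive at
\begin{equation}\label{final}
X(X-1)\Delta\ge
\begin{cases}
\dfrac{2L}3\left(1+\dfrac1Y\right)-\dfrac{20}{33Y}-0.401S,& b\ge3,\\[3mm]
L\left(\dfrac7{18}+\dfrac{28}{27Y}\right)-\dfrac{20}{33Y}-0.401S-0.0031,& b=2 .
\end{cases}
\end{equation}
If $b=2$, all entries of $\be$ are at most $3$, so that $N\ge(3g-5)/2$.

\subsection{The remaining sum}

For $g=4$ we have
$$S=\max_i\binom Ni\frac{(4+i)!\,(3+N-i)!}{(6+N)!}.$$
Its values for $N=1,\dots,7$ are $\frac17,\frac17,\frac17,\frac17,\frac5{33},\frac5{33},\frac{70}{429}$. Thus $S<0.164$.

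Let $g\ge5$. Put $\nu=2g-1\ge9$ and
$$\mu(k)=\max_{0\le t\le1}t^k(1-t)^{\nu-k}=\frac{k^k}{\nu^k}\left(1-\frac k\nu\right)^{\nu-k}.$$
Writing $w$ as a beta integral, we get
$$\binom Niw(2h+1+i)=X(X-1)\binom Ni\int_0^1t^{2h+i}(1-t)^{\nu-2h+N-i}dt\le Z\mu(2h),$$
where $Z=X(X-1)/(N+1)$.

The function $\mu$ is convex and symmetric about $\nu/2$, and $(1-k/\nu)^{\nu-k}$ decreases with $\nu$. Hence
$$\sum_{h=2}^{g-2}\mu(2h)\le\mu(3)+(g-4)\mu(4)\le\frac{2.38}{\nu^3}+\frac{13.6\,(g-4)}{\nu^4}=\frac{9.18\,\nu-47.6}{\nu^4}.$$

With $y=N+1$, we have $Z=y+2\nu-1+\nu(\nu-1)/y$. This is convex in $y$, and $2\le y\le3\nu/2$. Evaluation at the endpoints gives $Z\le\frac{55}{81}\nu^2$. Therefore
$$S\le\frac{55}{81}\cdot\frac{9.18\,\nu-47.6}{\nu^2}\le\frac{55}{81}\cdot\frac{9.18^2}{4\cdot47.6}<0.301 .$$
If $b=2$, then $y\ge3(\nu-1)/4$, and the endpoints give $Z\le4.17\,\nu$. Since $(9.18\,\nu-47.6)/\nu^3$ decreases for $\nu\ge9$, we obtain $S<0.201$ in this case.

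Finally, by \eqref{one} and \eqref{Lratio}, $L_3>0.268$, and $L_{g-1}\ge L_4>0.28$ for $g\ge5$. For these two choices of $L$, the right side of \eqref{final} increases with $Y$. Table \ref{t2} shows that it is positive in every case. This proves \eqref{goal}, and completes the proof of Theorem \ref{T2}.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
case&$L$&$Y\ge$&$S<$&right side of \eqref{final} exceeds\\\hline
$g=4,\ b=2$&0.268&10&0.164&0.002\\
$g=4,\ b\ge3$&0.268&7&0.164&0.05\\
$g\ge5,\ b=2$&0.28&13&0.201&0.0008\\
$g\ge5,\ b\ge3$&0.28&9&0.301&0.019\\\hline
\end{tabular}
\caption{Lower bounds for $X(X-1)\Delta$.}\label{t2}
\end{table}

\section{Discussion}

Lemma \ref{Lsign} gives the size of the differences between BGW numbers as well as their sign. For any two partitions that are comparable in the dominance order, it determines $\CT(\bd')-\CT(\bd)$ to within a factor of $2$ by an elementary integral. This holds in every genus, however small the difference may be.

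For Witten's numbers the terms in \eqref{main} depend on $\sigma(I)$ modulo $3$, and a general move has no fixed sign. In Table \ref{t1}, however, every number with $n+1$ entries exceeds every number of the same genus with $n$ entries. Inequality \eqref{goal} is one instance of this pattern, and it suggests the following question, which we do not settle.

\begin{qe}
Let $\bd$ and $\bd'$ have the same genus and all entries at least $2$. Is $C(\bd)<C(\bd')$ whenever $\bd$ has fewer entries than $\bd'$?
\end{qe}

\end{document}
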